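\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}
\title{Entropy numbers and Kolmogorov widths of summation operators on trees
and of Sobolev classes: arbitrary weights and measures, $1<p<q<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ex}{{\sf E}\,}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\begin{abstract}
For $1<p<q<\infty$ we give explicit two-sided estimates for the entropy
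numbers and the Kolmogorov widths of every bounded two-weighted summation
operator on a tree. We do the same for the Sobolev class $W^r_p$,
$r\ne d/p$, in $L_q(\mu)$, where $\mu$ is any finite measure on a cube. The
constants do not depend on the tree, the weights or the measure. The
estimates give the exact order for every doubling rate of decay, and for
every measure if $r<d/p$. For $q>2$ the widths are governed by a square
function and are not determined by the sizes of the local norms.
\end{abstract}

\section{Introduction}

We start with definitions. The exponents $1<p<q<\infty$ are fixed,
$s'=s/(s-1)$, and
$$
\alpha=\frac1p-\frac1q,\qquad \gamma=\max\Bigl\{2,\ \frac{p(q-2)}{q-p}\Bigr\}.
$$
The notation $a\lesssim b$ stands for $a\le Cb$, and $a\asymp b$ for
$a\lesssim b\lesssim a$. The parameters on which $C$ depends may be written
under the sign.

Let $W$ be a centrally symmetric set in a normed space. The entropy number
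$e_n(W)$ is the infimum of $\ve$ such that $2^{n-1}$ balls of radius $\ve$
cover $W$. The Kolmogorov width is
$d_n(W)=\inf_{\dim L<n}\sup_{f\in W}{\rm dist}(f,L)$. Thus
$e_1(W)=d_1(W)=\sup_{f\in W}\|f\|$. For an operator, these symbols refer to
the image of the unit ball.

By a {\it system} on a measure space $(X,\mu)$ we mean an at most countable
family $\cS=\{(E_i,\sigma_i)\}$, where $E_i\subset X$,
$\mu_i:=\mu(E_i)\in(0,\infty)$, and the numbers $\sigma_i>0$ are bounded.
Let $\sigma_n^*=\inf\{\ve>0:\ \#\{i:\sigma_i>\ve\}<n\}$ be their
non-increasing rearrangement, and let $J_n=\{i:\sigma_i>\sigma_n^*\}$. Then
$|J_n|<n$. Put
\begin{align}
\label{En}
\cE_n(\cS)=\sup_{k\ge n}\ \sigma_k^*
\min\Bigl\{1,\ \frac{\log_2(2k/n)}{n}\Bigr\}^{\alpha}.
\end{align}
For $q\le2$ put $\cD_n(\cS)=\sigma_n^*$. For $q>2$ put
\begin{align}
\label{Dn}
\begin{array}{c}
\cD_n(\cS)=\inf\{\ve>0:\ G(\ve,J_n)\le n\},\\[2mm]
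\displaystyle G(\ve,J)=\Bigl\|\sum_{i\notin J,\ \sigma_i>\ve}
\Bigl(\frac{\sigma_i}{\ve}\Bigr)^{\gamma}\mu_i^{-2/q}\chi_{E_i}
\Bigr\|_{L_{q/2}(\mu)}.
\end{array}
\end{align}
Both sequences are non-increasing, and $\cE_1=\cD_1=\sigma_1^*$.

For non-increasing sequences we write $a_n\approx b_n$ if for every $\beta>0$
\begin{align}
\label{approx}
\max_{k\le n}k^\beta a_k\underset{\beta}{\asymp}\max_{k\le n}k^\beta b_k,
\qquad n\in\N.
\end{align}
If one of the sequences is doubling, say $b_n\lesssim b_{2n}$, this implies
$a_n\asymp b_n$ (see \S\ref{s_cor}).

\smallskip

Let $\cA$ be an at most countable rooted tree with its natural order (the
root is the least vertex), and let $\cA_\xi=\{\eta:\eta\ge\xi\}$. Weights
$u,w\ge0$ on the vertices generate the summation operator
$$
S_{u,w,\cA}f(\eta)=w(\eta)\sum_{\xi\le\eta}u(\xi)f(\xi).
$$
Let $\mu(\{\xi\})=w^q(\xi)$. Each connected component $P$ of a set
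$\{\xi:\ 2^{k-1}<\mu(\cA_\xi)\le2^k\}$, $k\in\Z$, is a finite chain: it
cannot branch, and $\mu(\cA_\xi)$ would tend to zero along an infinite
chain. Put
$$
\Lambda_P=\sum_{\xi\in P}u^{p'}(\xi),\qquad I_P=(0,\Lambda_P],\qquad
\theta_P(\eta)=\sum_{\xi\in P,\ \xi\le\eta}u^{p'}(\xi).
$$
The system $\cS_{u,w}$ consists of the pairs
\begin{align}
\label{tree_sys}
E_{P,I}=\theta_P^{-1}(I),\qquad \sigma_{P,I}=|I|^{1/p'}\mu(E_{P,I})^{1/q}.
\end{align}
Here $\Lambda_P>0$, the interval $I$ runs over the dyadic subintervals
$(a,b]$ of $I_P$, including $I_P$, and sets of measure zero are omitted.

\begin{Trm}
\label{tree}
Let $1<p<q<\infty$, and let $S=S_{u,w,\cA}:l_p(\cA)\to l_q(\cA)$ be bounded.
Then
$$
e_n(S)\approx\cE_n(\cS_{u,w}),\qquad d_n(S)\approx\cD_n(\cS_{u,w}).
$$
The constants in (\ref{approx}) depend only on $p$, $q$, $\beta$.
\end{Trm}

The case $n=1$ gives the norm estimate of Vasil'eva \cite{vas_norm} (see
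also \cite{ars}). The entropy numbers of $S$ were estimated in
\cite{vas_entr, vas_lim} for trees of regular growth and weights of a special
form. Lifshits and Linde \cite{lif, ll_tree} studied the dual operator on
$l_1$. For the line, estimates under summability conditions on the weights
are given in \cite{ll_mem, cr_linde}. In Theorem \ref{tree} there are no such
conditions.

\smallskip

Let $r>0$, and let $W^r_p$ be the set of Schwartz functions in the unit ball
of the Bessel potential space $H^r_p(\R^d)$; for $r\in\N$ this is the usual
Sobolev space. Given a finite Borel measure $\mu$ on $[0,1)^d$, let
$\cS_\mu$ consist of the pairs $(Q,\sigma_Q)$, where $Q\subset[0,1)^d$ is a
dyadic cube of side $\ell(Q)$ with $\mu(Q)>0$, and
$$
\sigma_Q=\ell(Q)^{r-d/p}\mu(Q)^{1/q}.
$$

\begin{Trm}
\label{sob}
Let $1<p<q<\infty$, $r>0$, $r\ne d/p$, and $\sup_Q\sigma_Q<\infty$. Then, in
the space $L_q(\mu)$,
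$$
e_n(W^r_p)\approx\cE_n(\cS_\mu),\qquad d_n(W^r_p)\approx\cD_n(\cS_\mu).
$$
The constants in (\ref{approx}) depend only on $p$, $q$, $r$, $d$, $\beta$.
\end{Trm}

The assumption $\sup_Q\sigma_Q<\infty$ is Adams' condition \cite{adams}; it
is necessary for $W_p^r$ to be bounded in $L_q(\mu)$. The problem goes back
to Birman and Solomyak \cite{bs}. For the Lebesgue measure the decisive
results on widths are due to Kashin \cite{kashin} and Gluskin
\cite{gluskin}. For entropy numbers on regular fractals see
\cite{tr_frac}. For a general measure and $r>d/p$, Kesseb\"ohmer, Niemann and
Wiegmann \cite{kn, kw} studied the exponent $\limsup\log d_n/\log n$, which is
determined in \cite{kw}. Theorem \ref{sob} replaces the exponent by estimates
up to constants and includes the range $r<d/p$.

\begin{Cor}
\label{c1}
If $\sigma_n^*\lesssim\sigma_{2n}^*$, then $e_n\asymp\cE_n$ and
$d_n\asymp\cD_n$ in Theorems \ref{tree} and \ref{sob}. For $r<d/p$ this is
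always the case: for every measure as in Theorem \ref{sob} and every $n$,
$$
e_n(W^r_p)\underset{p,q,r,d}{\asymp}\cE_n(\cS_\mu),\qquad
d_n(W^r_p)\underset{p,q,r,d}{\asymp}\cD_n(\cS_\mu).
$$
\end{Cor}

Expression (\ref{En}) is familiar from diagonal operators
\cite{schutt, kuhn}. In contrast, (\ref{Dn}) depends on how the sets $E_i$
overlap. The next result shows that this cannot be avoided.

\begin{Cor}
\label{c2}
Let $r\ne d/p$. Suppose that a probability measure $\mu$ gives the $j$th
child of each dyadic cube the fraction $m_j<1$ of its mass, $1\le j\le2^d$,
and that $\rho_j:=2^{d/p-r}m_j^{1/q}<1$. Define $\varkappa$ by
$\sum_j\rho_j^\varkappa=1$. Then $\sigma_n^*\asymp n^{-1/\varkappa}$ and
$e_n(W^r_p)\asymp n^{-1/\varkappa-\alpha}$. If $q>2$ and
$\varkappa=\gamma q/2$, then for $n\ge2$
$$
d_n(W^r_p)\asymp
\begin{cases}
n^{-1/\gamma}(\log n)^{1/\gamma} & \text{if all non-zero $m_j$ are equal},\\
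n^{-1/\gamma}(\log n)^{2/(q\gamma)} & \text{otherwise}.
\end{cases}
$$
The constants may depend on $\mu$. For $2<p<q$ and $d\ge2$ both cases occur
with the same $r$.
\end{Cor}

The case $r=d/p$ of Theorem \ref{sob}, the range $p\ge q$, and the Gelfand
and linear widths are not treated here.

\section{Estimates for thin systems}

Fix $\beta>0$. We write $a_n\preceq b_n$ if
$a_n\lesssim\max_{k\le n}(k/n)^\beta b_k$ for all $n$. This relation is
transitive, and (\ref{approx}) means that it holds in both directions. If
$a_n$ is non-increasing, it is enough to check that $a_1\lesssim b_1$ and
$a_{Cn}\lesssim\max_{k\le n}(k/n)^\beta b_k$ for some $C\in\N$. In each lemma
the constants depend only on the exponents, on $\beta$ and on the constants
in the hypotheses.

A family $\{E_i\}$ is {\it nested} if any two of its sets are disjoint or
one contains the other. It is {\it thin} if, for each $k\in\Z$, every point
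belongs to at most $C_0$ sets with $2^{k-1}<\mu_i\le2^k$. We apply the same
words to systems. For a thin family and $s,m>0$,
\begin{align}
\label{geom}
\sum_{i:\ \mu_i\ge m}\mu_i^{-s}\chi_{E_i}\lesssim m^{-s}.
\end{align}
Hence we can choose $\eta=\eta(C_0)\le1/4$ so that the operator
$$
(Rv)_i=\frac1{\mu_i}\sum_{j:\ \mu_j\le\eta\mu_i}\mu(E_i\cap E_j)v_j
$$
has norm at most $1/4$ in $l_1$.

The next lemma allows us to replace the counting measure on the indices by a
measure $\tau(A)=\sum_{i\in A}\tau_i$. Such a change of measure is the idea of
restricted approximation \cite{cdh}; here $\tau$ will be fitted to the system
by means of $R$.

\begin{Lem}
\label{dem}
Let $\{E_i\}$ be thin, $1<s<\infty$. Suppose that either $\tau_i\equiv1$, or
the family is finite and $\tau_i=c\ln(e+1/v_i)$, where $c>0$, $v_i>0$ and
$Rv\le v$. Then, with constants independent of $c$ and $v$,
\begin{gather}
\label{d1}
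\Bigl\|\sum_{i\in A}(\tau_i/\mu_i)^{1/s}\chi_{E_i}\Bigr\|_s
\lesssim\tau(A)^{1/s},\\
\label{d2}
\Bigl\|\sum_i|x_i|(\tau_i/\mu_i)^{1/s}\chi_{E_i}\Bigr\|_s
\lesssim\int_0^\infty\tau\{i:|x_i|>t\}^{1/s}\,dt,\\
\label{d3}
\tau\Bigl\{i:\ \tau_i^{-1/s}\mu_i^{-1/s'}\int_{E_i}|g|\,d\mu>t\Bigr\}
\lesssim t^{-s}\|g\|_s^s.
\end{gather}
\end{Lem}

\begin{proof}
If $\tau_i\equiv1$, then by (\ref{geom}) a finite sum in (\ref{d1}) is
pointwise comparable with its largest term, and (\ref{d1}) follows.

In the second case let $A_m=\{i\in A:2^{m-1}<\tau_i/\mu_i\le2^m\}$ and
$N_m=\sum_{i\in A_m}\chi_{E_i}$. Let $t\in\N$, $2^{-t}\le\eta$. If
$i,j\in A_m$ and $\mu_j\le2^{-t}\mu_i$, then $\tau_j\le2^{1-t}\tau_i$, so
$v_j>v_i$. The function $v\ln(e+1/v)$ increases; hence
$v_j\tau_j\ge v_i\tau_i$ and $v_j\ge2^{t-1}v_i$. Since $Rv\le v$, the sum of
$\mu(E_i\cap E_j)$ over these $j$ is at most $2^{1-t}\mu_i$. A point at which
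$N_m>C_0(t+1)$ lies in one of these intersections. Therefore,
\begin{align}
\label{tail}
\mu\{N_m>C_0(t+1)\}\le2^{1-t}\sum_{i\in A_m}\mu_i,
\end{align}
and $\int N_m^{2s}\,d\mu\lesssim\sum_{i\in A_m}\mu_i\lesssim2^{-m}\tau(A_m)$.
Put $\Phi=\sup_m2^{m/s}N_m^2$. Where $N_m\ne0$, we have $2^{m/s}\le\Phi$ and
$2^{m/s}N_m\le(2^{m/s}\Phi)^{1/2}$. Thus $\sum_m2^{m/s}N_m\lesssim\Phi$, while
$\int\Phi^s\le\sum_m2^m\int N_m^{2s}\lesssim\tau(A)$. This proves (\ref{d1}).

Minkowski's inequality gives (\ref{d2}). If $A$ is a finite subset of the set
in (\ref{d3}), then
$t\tau(A)\le\int|g|\sum_{i\in A}(\tau_i/\mu_i)^{1/s'}\chi_{E_i}\,d\mu
\lesssim\|g\|_s\tau(A)^{1/s'}$ by (\ref{d1}) with the exponent $s'$.
\end{proof}

In what follows, $\{F_i\}$ denotes a thin family in a second measure space
$(Y,\nu)$, with the same indices as $\cS$, and $\nu_i=\nu(F_i)\in(0,\infty)$.
Fix functions $\varphi_i$ with $|\varphi_i|\le\mu_i^{-1/q}\chi_{E_i}$. An
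{\it atomic class} over $\cS$ is the set $U$ of all sums
$\sum_i\sigma_ia_i\varphi_i$ such that
\begin{align}
\label{coef}
\begin{array}{c}
\displaystyle |a_i|\le\nu_i^{-1/p'}\int_{F_i}|g|\,d\nu\quad
\text{for some $g$ with }\|g\|_{L_p(\nu)}\le1,\\[3mm]
\text{and, if }p\ge2,\quad\sum_i|a_i|^p\le1.
\end{array}
\end{align}

We need the theorem of Pajor and Tomczak-Jaegermann in its dual form, with
the Gaussian mean in $L_q$ evaluated by Fubini's theorem.

\begin{trma}
\label{ptj}
{\rm (see \cite{ptj}).} For $g_1,\dots,g_N\in L_q(\mu)$, $2<q<\infty$, the set
$B=\{\sum b_jg_j:\sum b_j^2\le1\}$ satisfies
$d_n(B)\underset{q}{\lesssim}n^{-1/2}\bigl\|\sum g_j^2\bigr\|_{q/2}^{1/2}$.
\end{trma}

\begin{Lem}
\label{up}
If $U$ is an atomic class over a thin system, then $e_n(U)\preceq\cE_n$ and
$d_n(U)\preceq\cD_n$.
\end{Lem}

\begin{proof}
We have $|a_i|\le1$, and $\#\{i:|a_i|>t\}\lesssim t^{-p}$ by (\ref{d3}). Since
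$p<q$, (\ref{d2}) yields
\begin{align}
\label{small}
\Bigl\|\sum_{\sigma_i\le\ve}\sigma_i|a_i\varphi_i|\Bigr\|_q\lesssim\ve.
\end{align}
This settles the case $n=1$ and the widths for $q\le2$.

{\bf Step 1: entropy numbers.} Normalize $\cS$ so that
$\max_{k\le n}(k/n)^\beta\cE_k=1$. By (\ref{small}) we may keep only the
indices with $\sigma_i>1$. There are finitely many of them; number them so
that $\sigma_1\ge\sigma_2\ge\dots$ Then
$$
\sigma_kn^{-\alpha}\le(n/k)^\beta\quad(k<n),\qquad
\sigma_k\Bigl(\frac{\log_2(2k/n)}n\Bigr)^\alpha\le1\quad(k\ge n).
$$
Let $R$ and $R'$ correspond to $\{E_k\}$ and $\{F_k\}$. Put
$$
v^0_k=\min\{1,(n/k)^2\},\qquad v=\sum_{t\ge0}(R+R')^tv^0,\qquad
\tau_k=\frac1n\ln\Bigl(e+\frac1{v_k}\Bigr).
$$
Then $\sum v_k\le4n$, and Lemma \ref{dem} applies to both families with this
$\tau$. Since $v\ge v^0$, we have $\tau_k\le2/n$ for $k<n$, and
$\sigma_k\tau_k^\alpha\lesssim\rho_k:=\max\{1,n/k\}^\beta$ for all $k$.

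Let $x_k=\tau_k^{-1/p}a_k$. By (\ref{d3}),
\begin{align}
\label{weak}
\tau\{k:|x_k|>t\}\lesssim t^{-p}.
\end{align}
Round $\rho_kx_k$ towards zero to an integer $z_k$. Then
$$
\sum_k\sigma_ka_k\varphi_k-\sum_k\sigma_k\tau_k^{1/p}\rho_k^{-1}z_k\varphi_k
=\sum_ky_k\tau_k^{1/q}\varphi_k,\qquad |y_k|\lesssim\min\{1,\rho_k|x_k|\}.
$$
The $y_k$ are bounded and $\tau\{k:|y_k|>t\}\lesssim1+t^{-p}$. By (\ref{d2}),
this difference has norm $O(1)$ in $L_q$.

It remains to count the vectors $z$. From (\ref{weak}), $n\tau_k\ge1$ and
$\sum_k\ln\rho_k\le\beta n$ we get
$\sum_{z_k\ne0}(n\tau_k+2\ln|z_k|)\le Cn$. The number of integer vectors with
this property is at most
$$
e^{Cn}\prod_k\Bigl(1+e^{-n\tau_k}\sum_{z\ne0}z^{-2}\Bigr)
\le e^{Cn}\prod_k(1+4v_k)\le e^{(C+16)n}.
$$
Hence $e_{C'n}(U)\lesssim1$.

{\bf Step 2: widths for $q>2$.} By homogeneity, it suffices to show that
$G(1,J_n)\le n$ implies $d_{2n}(U)\lesssim1$. The indices in $J_n$ cost fewer
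than $n$ dimensions, and those with $\sigma_i\le1$ are covered by
(\ref{small}). We discard both groups. Finitely many indices remain, since
their number does not exceed $G(1,J_n)^{q/2}$.

If $p\le2$, then $\gamma=2$ and $\sum a_i^2\lesssim1$, and we apply Theorem
\ref{ptj} to the functions $\sigma_i\varphi_i$.

Let $p>2$. For $x\in E_i$ let $s_i(x)$ be the least power of $2$ that is not
smaller than $\max\{\sigma_j:x\in E_j,\ \mu_j\le\mu_i\}$. Grouping the indices
$i$ according to the $j$ at which the maximum is attained, we get from
(\ref{geom})
\begin{align}
\label{point}
\sum_is_i^\gamma\mu_i^{-2/q}\chi_{E_i}\lesssim
\sum_j\sigma_j^\gamma\mu_j^{-2/q}\chi_{E_j}.
\end{align}
Write $\varphi_i=\sum_l\varphi_{il}$, where
$\varphi_{il}=\varphi_i\chi_{\{s_i=2^l\}}$. Call a pair $(i,l)$ large if
$|a_i|^p>2^{-l/\alpha}$. Since $\gamma-2=(p-2)/(p\alpha)>0$, the numbers
$b_{il}=2^{-l(\gamma-2)/2}a_i$ satisfy
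$\sum_{\rm large}b_{il}^2\lesssim\sum_i|a_i|^p\le1$. We have
$\sigma_ia_i\varphi_{il}=b_{il}g_{il}$, where
$g_{il}=2^{l(\gamma-2)/2}\sigma_i\varphi_{il}$ does not depend on $a$, and
$\|\sum g_{il}^2\|_{q/2}\lesssim n$ by (\ref{point}). By Theorem \ref{ptj},
the sum over the large pairs lies within $O(1)$ of a fixed subspace of
dimension less than $n$.

The other pairs are estimated pointwise, as in Hedberg's inequality
\cite{hedberg}. Put $a^*=\sup_i|a_i|\mu_i^{-1/p}\chi_{E_i}$, so that
$\|a^*\|_p\le1$. Fix $x$, and for $E_i\ni x$ put
$\lambda_i=s_i(x)^{-1/\alpha}/\mu_i$. If $\mu_j\le\mu_i$, then
$\lambda_j/\lambda_i\ge\mu_i/\mu_j$. So each interval $(2^{k-1},2^k]$ contains
$O(1)$ of the $\lambda_i$. The sum over the remaining pairs at $x$ is at most
$$
\sum_{i:\ x\in E_i}\lambda_i^{-\alpha}\min\{a^*(x),\lambda_i^{1/p}\}
\lesssim a^*(x)^{p/q}
$$
in absolute value. Its norm in $L_q$ is therefore $O(1)$.
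\end{proof}

We turn to lower estimates. Let $W\subset L_q(\mu)$ be convex and centrally
symmetric, and suppose that for all finite sums
\begin{align}
\label{syn}
\sum_ix_i\sigma_i\varphi_i\in
C\Bigl\|\sum_i|x_i|\nu_i^{-1/p}\chi_{F_i}\Bigr\|_{L_p(\nu)}\cdot W.
\end{align}
This property survives if we decrease the $\sigma_i$ or drop indices. The
proof for the widths develops Gluskin's averaging method \cite{gluskin}. For
lower estimates that use many scales at once, see also Malykhin
\cite{mal1, mal2}.

\begin{Lem}
\label{low}
Let $\cS$ be nested and thin. Suppose that functions $\varphi_i\ge0$ satisfy
(\ref{syn}) and
\begin{align}
\label{bump}
\int_{E_i}\varphi_i\,d\mu\gtrsim\mu_i^{1/q'},\qquad
\Bigl\|\sum_{i\in A}\varphi_i\Bigr\|_q\lesssim|A|^{1/q}
\quad\text{for all finite }A.
\end{align}
Then $\cE_n\preceq e_n(W)$ and $\cD_n\preceq d_n(W)$.
\end{Lem}

\begin{proof}
Taking one term in (\ref{syn}), we get $\sigma_1^*\lesssim e_1(W)=d_1(W)$.

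{\bf Step 1: entropy numbers.} Take $N$ indices with $\sigma_i\ge\sigma$. For
a $k$-element set $A$ of them put $f_A=\sum_{i\in A}\varphi_i$. By
(\ref{syn}) and (\ref{d1}), $\sigma f_A\in Ck^{1/p}W$. The functionals
$\lambda_i(f)=\mu_i^{-1/q'}\int_{E_i}f\,d\mu$ satisfy $\lambda_i(f_A)\ge c$
for $i\in A$. By (\ref{d3}), the set $B_A=\{i:\lambda_i(f_A)\ge c/2\}$ has at
most $C_1k$ elements, where $C_1\ge1$.

If $\|f_A-f_{A'}\|_q\le\delta k^{1/q}$ with a small constant $\delta$, then by
(\ref{d3}) at least half of $A'$ lies in $B_A$. For a given $A$, the
proportion of such sets $A'$ is at most $2^k(C_1k/N)^{k/2}$. Hence at least
$(N/(4C_1k))^{k/2}$ balls of radius $\delta k^{1/q}/2$ are needed to cover all
$f_A$. For $N/n\ge(4C_1)^2$ and $k=\lceil4n/\log_2(N/n)\rceil\le n$ this number
is at least $2^n$. Thus $e_n(W)\gtrsim\sigma k^{-\alpha}$, which gives
$\cE_{Cn}\lesssim e_n(W)$.

{\bf Step 2: Haar functions.} Let $W$ lie within $\delta$ of a subspace $L$,
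$\dim L<n$, where $\delta$ is a sufficiently small constant. By homogeneity,
it suffices to prove that $\cD_{Cn}\le1$. We work with an arbitrary finite set
of indices for which $\sigma_i>1$.

The sets $E_i$ cut their union into finitely many cells. Since the family is
nested, the cells can be ordered so that each $E_i$ consists of consecutive
cells. Replace them by consecutive intervals of the same measures, and replace
each function by its means over the cells, extended by zero. This is a
positive contraction from $L_q(\mu)$ to $L_q(\R)$. It preserves the
hypotheses and the distribution of any linear combination of the
$\chi_{E_i}$. So we may assume that $X=\R$ and the $E_i$ are intervals.

By (\ref{bump}), there is a dyadic interval with length in $[\mu_i,2\mu_i)$
that meets $E_i$ and on which the mean of $\varphi_i$ is
$\gtrsim\mu_i^{-1/q}$. On its $l$th ancestor the mean is
$\lesssim(2^l\mu_i)^{-1/q}$. Hence there is an ancestor $I_i$ with
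$|I_i|\asymp\mu_i$ whose Haar function $h_i$, taken with a suitable sign and
with $\|h_i\|_{q'}=1$, satisfies
\begin{align}
\label{diag}
\langle\varphi_i,h_i\rangle\gtrsim1.
\end{align}
By thinness, each dyadic interval occurs $O(1)$ times among the $I_i$.

{\bf Step 3: $q\le2$.} Here
$\sum_j\langle f,h_j\rangle^2\lesssim\|f\|_q^2$, by Bessel's inequality for
$q=2$ and by (\ref{d3}) for $q<2$. Choose $y_i\in L$ with
$\|\varphi_i-y_i\|_q\lesssim\delta$. The vectors
$(\langle y_i,h_j\rangle)_j$ have bounded Euclidean norms, and the $i$th
coordinate of the $i$th vector is $\gtrsim1$. So all diagonal entries of the
orthogonal projection onto their span are $\gtrsim1$. Its trace is less than
$n$. Thus there are $O(n)$ indices, and $\sigma^*_{Cn}\le1$.

{\bf Step 4: $q>2$.} Decrease $\sigma_i$ to $n^{(1-2/q)/\gamma}$ whenever it
exceeds this value, and put $k_i=\sigma_i^\gamma\in[1,n^{1-2/q}]$. We claim
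that
\begin{align}
\label{claim}
V:=\Bigl\|\sum_ik_i\mu_i^{-2/q}\chi_{E_i}\Bigr\|_{q/2}\lesssim n.
\end{align}
If $N$ numbers were decreased, then $n^{1-2/q}N^{2/q}\le V$, so
(\ref{claim}) gives $N\lesssim n$. As the finite set is arbitrary, all such
indices belong to $J_{Cn}$, and $G(1,J_{Cn})\le Cn$ for a large $C$. It
therefore remains to prove (\ref{claim}).

Choose $g\ge0$ with $\|g\|_{(q/2)'}=1$ and $V=\sum k_ig_i$, where
$g_i=\mu_i^{-2/q}\int_{E_i}g$. Let $M$ be the Hardy--Littlewood maximal
operator, and put $\|f\|_H^2=\int f^2Mg$. Then $\|f\|_H\lesssim\|f\|_q$, and
$g_i\lesssim\|\varphi_i\|_H^2$ by (\ref{bump}). Let $\bar g_i$ be the mean of
$g$ over $E_i$. If $\bar g_i>t$, then $I_i\subset\{Mg>ct\}$. As in \cite{cww},
Bessel's inequality gives
$$
\sum_ig_i\langle f,h_i\rangle^2\asymp
\int_0^\infty\sum_{\bar g_i>t}\frac{\langle f,h_i\rangle^2}{\|h_i\|_2^2}\,dt
\lesssim\int_0^\infty\int_{\{Mg>ct\}}f^2\,dx\,dt\lesssim\|f\|_H^2.
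$$
Denote by $\|z\|_*$ the norm of the functional $\langle\cdot,z\rangle$ on the
Hilbert space $(L,\|\cdot\|_H)$. Summing over an orthonormal basis of $L$, we
obtain
\begin{align}
\label{trace}
\sum_ig_i\|h_i\|_*^2\lesssim n.
\end{align}

Let $A=\{i:\|\varphi_i\|_H^2>n^{2/q-1}\}$. Since $\varphi_i\ge0$,
$$
|A|n^{2/q-1}\le\sum_{i\in A}\|\varphi_i\|_H^2\le
\Bigl\|\sum_{i\in A}\varphi_i\Bigr\|_H^2\lesssim|A|^{2/q}.
$$
Hence $|A|\lesssim n$ and $\sum_{i\in A}k_ig_i\lesssim n$. We drop these
indices. For the others
\begin{align}
\label{kphi}
k_ig_i\lesssim k_i\|\varphi_i\|_H^2\le1,
\end{align}
and we have to show that their sum $V_1=\sum k_ig_i$ is $O(n)$.

Let $p\le2$, so that $k_i=\sigma_i^2$. Choose $y_i\in L$ with
$\|\sigma_i\varphi_i-y_i\|_q\lesssim\delta$. By (\ref{kphi}) and
(\ref{diag}), $\|y_i\|_H\lesssim1$ and
$\langle y_i,h_i\rangle\gtrsim\sigma_i$. So $\|h_i\|_*^2\gtrsim k_i$, and
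(\ref{trace}) gives $V_1\lesssim n$.

Let $p>2$. We may assume that $V_1/n$ is so large that
$t_i:=k_ig_i/V_1\le1/n$. Note that $\sum t_i=1$. Put
$\tau_i=\sigma_i^{-1/\alpha}$. Since $\gamma\alpha=1-2/q$, we have
$k_i=\tau_i^{2/q-1}$ and $1/n\le\tau_i\le1$. Take independent symmetric random
variables $\zeta_i\in\{0,\pm1\}$ with $\Ex\zeta_i^2=t_i/\tau_i$, and put
$$
f=\sum\zeta_i\tau_i^{1/q}\varphi_i,\qquad z=\sum\zeta_i\tau_i^{1/q'}h_i,
\qquad Z=\Bigl\|\sum|\zeta_i|(\tau_i/\nu_i)^{1/p}\chi_{F_i}\Bigr\|_p.
$$
Since $\tau_i^{1/q}=\sigma_i\tau_i^{1/p}$, (\ref{syn}) gives a random $y\in L$
with $\|f-y\|_q\lesssim\delta Z$. For independent $X_i\ge0$, Rosenthal's
inequality \cite{rosenthal} states that
$\Ex(\sum X_i)^p\lesssim\sum\Ex X_i^p+(\sum\Ex X_i)^p$. We apply it pointwise
and then use (\ref{d2}) with the counting measure:
$$
\Ex Z^p\lesssim1+\Bigl\|n^{1/p'}\sum t_i\nu_i^{-1/p}\chi_{F_i}\Bigr\|_p^p
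\lesssim1+\Bigl(n^{1/p'}\int_0^{1/n}t^{-1/p}\,dt\Bigr)^p\lesssim1.
$$
Interpolation between $L_1$ and $L_2$ for the Haar system gives
$\|z\|_{q'}^{q'}\lesssim\sum|\zeta_i|\tau_i$. The second moment of this sum is
at most $2$, so $\Ex\|z\|_{q'}^2\lesssim1$. Consequently, for small $\delta$,
$$
\Ex\langle y,z\rangle\ge\sum t_i\langle\varphi_i,h_i\rangle-C\delta\gtrsim1.
$$
On the other hand, $\Ex\|f\|_H^2=\sum t_ik_i\|\varphi_i\|_H^2\le1$, whence
$\Ex\|y\|_H^2\lesssim1$. Finally, by (\ref{trace}),
$$
\Ex\|z\|_*^2=\sum\frac{t_i}{k_i}\|h_i\|_*^2
=\frac1{V_1}\sum g_i\|h_i\|_*^2\lesssim\frac n{V_1}.
$$
The Cauchy--Schwarz inequality now gives $V_1\lesssim n$.
\end{proof}

\section{Estimates for regular systems}

We call a system {\it regular} if the families
$\{E_i:2^{j-1}<\sigma_i\le2^j\}$, $j\in\Z$, are thin with a common constant.

\begin{Lem}
\label{exc}
Let $\cS$ be regular, $q>2$, $|J|\lesssim n$ and $G(\ve,J)\lesssim n$. If
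$m\ge n$ and $\sigma_m^*\lesssim\sigma^*_{|J|+n}$, then $\cD_m\lesssim\ve$.
\end{Lem}

\begin{proof}
Let $s=\sigma^*_{|J|+n}$. If $s>2\ve$, then at least $n$ indices outside $J$
have $\sigma_i>s/2$, so $(s/2\ve)^\gamma n^{2/q}\le G(\ve,J)$. In either case
$(\sigma_m^*/\ve)^\gamma\lesssim n^{1-2/q}$. Group the indices of
$J\setminus J_m$ by the dyadic size of $\sigma_i$ and apply (\ref{d1}) with
the exponent $q/2$ to each group. This gives
$$
G(\ve,J_m)\lesssim G(\ve,J)+(\sigma_m^*/\ve)^\gamma|J|^{2/q}\lesssim n.
$$
It remains to note that $G(C\ve,J_m)\le C^{-2}G(\ve,J_m)$ for $C\ge1$.
\end{proof}

We say that $\cS$ is {\it subordinate} to $\cS'=\{(E_j',\sigma_j')\}$ if there
are a map $\pi$ between the index sets and sets $\hat E_j$ with the following
properties. The $\hat E_j$ form a union of $O(1)$ nested families,
$$
E_j'\subset\hat E_j,\qquad E_i\subset\hat E_{\pi(i)},\qquad
\hat\mu_j:=\mu(\hat E_j)\lesssim\mu_j':=\mu(E_j'),
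$$
and for each $j$
\begin{align}
\label{sub}
\sum_{i:\ \pi(i)=j}\Bigl[\frac{\sigma_i}{\sigma_j'}
\Bigl(\frac{\mu_j'}{\mu_i}\Bigr)^{\frac1{2q}}\Bigr]^{\frac1{2\beta}}\lesssim1.
\end{align}

\begin{Lem}
\label{dom}
If a regular system $\cS$ is subordinate to $\cS'$, then
$\cE_n(\cS)\preceq\cE_n(\cS')$ and $\cD_n(\cS)\preceq\cD_n(\cS')$.
\end{Lem}

\begin{proof}
Arrange each sum (\ref{sub}) in decreasing order. The indices standing in the
$t$th place form the $t$th layer. On it $\pi$ is injective, and for $j=\pi(i)$
\begin{align}
\label{layer}
\sigma_i\le C_1t^{-2\beta}(\mu_i/\hat\mu_j)^{1/(2q)}\sigma_j'.
\end{align}
In particular, $\sigma_1^*(\cS)\lesssim\sigma_1^*(\cS')$. Put
$n_t=\lceil n/t^2\rceil$; then $\sum_t(n_t-1)<2n$.

Let $B=\max_{k\le n}(k/n)^\beta\sigma_k^*(\cS')$. Then
$\sigma^*_{n_t}(\cS')\le t^{2\beta}B$, so the $t$th layer has fewer than $n_t$
indices with $\sigma_i>C_1B$. Hence $\sigma_{2n}^*(\cS)\le C_1B$, and
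$\sigma_n^*(\cS)\preceq\sigma_n^*(\cS')$. This covers $\cD_n$ for $q\le2$.

Denote by $\omega(k)$ the factor after $\sigma_k^*$ in (\ref{En}). For
$n\le j\le k$ we have $(j/k)^\beta\omega(k)\lesssim\omega(j)$. Therefore, for
$k\ge n$ and $j\le k$,
$$
(j/k)^\beta\sigma_j^*(\cS')\omega(k)\lesssim
\begin{cases}
\cE_n(\cS'), & j\ge n,\\ (j/n)^\beta\cE_j(\cS'), & j<n.
\end{cases}
$$
This proves the assertion for $\cE_n$.

Now let $q>2$, $B=\max_{k\le n}(k/n)^\beta\cD_k(\cS')$, $\ve=2C_1B$ and
$\ve_t=2t^{2\beta}B$. Then $\ve_t>\cD_{n_t}(\cS')$. If $t^2\ge n$, then
$\ve_t>\sigma_1^*(\cS')$, and the $t$th layer has no indices with
$\sigma_i>\ve$. From each of the other layers remove the indices with
$\pi(i)\in J_{n_t}(\cS')$. They form a set $J$ with $|J|<2n$.

Let $g\ge0$, $\|g\|_{(q/2)'}=1$, and put $\tilde g=(\hat M(g^{q'}))^{1/q'}$,
where $\hat M$ is the maximal operator of the $\mu$-means over the sets
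$\hat E_j$. Nestedness gives the weak type $(1,1)$ for $\hat M$. Since
$q'<(q/2)'$, we get $\|\tilde g\|_{(q/2)'}\lesssim1$. If $i$ lies in the $t$th
layer, $j=\pi(i)$ and $\sigma_i>\ve$, then $\sigma_j'>\ve_t$. By
(\ref{layer}), $\gamma\ge2$ and H\"older's inequality,
$$
\Bigl(\frac{\sigma_i}\ve\Bigr)^\gamma\mu_i^{-2/q}\int_{E_i}g
\le\Bigl(\frac{\sigma_j'}{\ve_t}\Bigr)^\gamma\hat\mu_j^{-1/q}
\Bigl(\int_{\hat E_j}g^{q'}\Bigr)^{1/q'}
\lesssim\Bigl(\frac{\sigma_j'}{\ve_t}\Bigr)^\gamma(\mu_j')^{-2/q}
\int_{E_j'}\tilde g.
$$
Summation and duality give $G(\ve,J)\lesssim\sum_{t^2<n}n_t\lesssim n$. By
Lemma \ref{exc}, $\cD_{3n}(\cS)\lesssim B$.
\end{proof}

\begin{Sta}
\label{main}
Let $\cS$ be nested and regular.
\begin{enumerate}
\item For every atomic class $U$ over $\cS$, the series defining its elements
converge absolutely almost everywhere, and $e_n(U)\preceq\cE_n$,
$d_n(U)\preceq\cD_n$. The same estimates hold for a sum of $O(1)$ atomic
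classes.
\item Let sets $E_i^*\supset E_i$ with $\mu(E_i^*)\lesssim\mu_i$ form a union
of $O(1)$ nested families, and let $\{(E_i^*,\sigma_i)\}$ be regular. Suppose
that (\ref{syn}) holds with functions such that
$$
0\le\varphi_i\le\mu_i^{-1/q}\chi_{E_i^*},\qquad
\int_{E_i}\varphi_i\,d\mu\ge\tfrac12\mu_i^{1/q'}.
$$
Then $\cE_n\preceq e_n(W)$ and $\cD_n\preceq d_n(W)$.
\end{enumerate}
\end{Sta}

\begin{proof}
Call two indices equivalent if their sets intersect and have measures in the
same interval $(2^{k-1},2^k]$. This is an equivalence relation, because the
family is nested and no such set contains two disjoint ones. The sets of one
class form a chain, and their union has measure at most $2^k$. These unions
form a nested family. By regularity, a class contains $O(1)$ indices with
$\sigma_i$ in any interval $(2^{j-1},2^j]$. Order it by decreasing $\sigma_i$,
and call the first index $j$ its leader. Then the $t$th index satisfies
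\begin{align}
\label{lead}
\sigma_i\lesssim2^{-ct}\sigma_j.
\end{align}

1. Let $\cS_t$ consist of the pairs $(E_i,2^{ct}\sigma_i)$, where $i$ is the
$t$th index of its class. This system is thin. Uniformly in $t$, it is
subordinate to the subsystem of leaders, the $\hat E_j$ being the unions of
the classes; and any subsystem of $\cS$ is subordinate to $\cS$. We have
$U\subset\sum_t2^{-ct}U_t$ with atomic classes $U_t$ over $\cS_t$, so the
convergence follows from (\ref{small}). By Lemmas \ref{up} and \ref{dom},
$e_n(U_t)\preceq\cE_n(\cS)$ uniformly in $t$. With $n_t=\lceil n/t^2\rceil$,
subadditivity gives
$$
e_{2n}(U)\le\sum_t2^{-ct}e_{n_t}(U_t)\lesssim
\sum_t2^{-ct}t^{2\beta}\max_{k\le n}(k/n)^\beta\cE_k(\cS),
$$
and $e_1(U)\lesssim\sigma_1^*$. The widths and finite sums of classes are
treated in the same way.

2. Form the classes in each of the nested families of the sets $E_i^*$, and
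let $\cS'\subset\cS$ be the subsystem of leaders. By (\ref{lead}), $\cS$ is
subordinate to $\cS'$. For the leaders both $\{E_i^*\}$ and $\{E_i\}$ are thin,
so (\ref{bump}) follows from (\ref{d1}). Now apply Lemmas \ref{low} and
\ref{dom}.
\end{proof}

To use the second assertion, we pass to doubling cubes. Let $3Q$ be the
concentric half-open cube of side $3\ell(Q)$. By the three lattice theorem
\cite{ln}, the triples of dyadic cubes form a union of $3^d$ nested families.

\begin{Lem}
\label{dbl}
Let $m$ be a finite measure on a half-open cube $Q_0\subset\R^d$, $s\in\R$, and
$\sigma_Q=\ell(Q)^sm(Q)^{1/q}$ for the dyadic subcubes of $Q_0$ of positive
measure. There exist $D=D(d,s,q,\beta)$ and a map $\pi$ from these cubes to
the doubling ones, that is, to those with $m(3Q)\le Dm(Q)$, such that
$Q\subset3\pi(Q)$ and (\ref{sub}) holds.
\end{Lem}

\begin{proof}
Let $D\ge2^d$. If $Q$ is not doubling, then $Q\ne Q_0$. The cube $3Q$ is
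covered by $2^d$ cubes of side $2\ell(Q)$ from the dyadic grid. The heaviest
of them, $Q'$, lies in $Q_0$ and satisfies $m(Q')>2^{-d}Dm(Q)$ and
$3Q\subset3Q'$. Repeat this step until a doubling cube $\pi(Q)$ is reached. If
it takes $k$ steps, the expression in the square brackets in (\ref{sub}) is at
most $\bigl(2^{-s}(2^d/D)^{1/(2q)}\bigr)^k$. A given cube is reached in $k$
steps from at most $3^d2^{kd}$ cubes. So (\ref{sub}) holds if $D$ is large.
\end{proof}

\section{Proof of Theorem \ref{tree}}

The partition of the tree by the size of $\mu(\cA_\xi)$ is a variant of the
one in \cite{vas_norm}. We use it to replace the tree by a family of
intervals.

Let $Y$ be the disjoint union of the intervals $I_P$, with the Lebesgue
measure. Split $I_P$ into consecutive intervals $\Delta_\xi$, $\xi\in P$, of
lengths $u^{p'}(\xi)$. Put
$$
W=\Bigl\{\sum_P\int_0^{\theta_P(\cdot)}g|_{I_P}(t)\,dt:\
\|g\|_{L_p(Y)}\le1\Bigr\}\subset L_q(\mu).
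$$
Then $wW$ is the image of the unit ball under $S$. Indeed, given $f$, take
$g=f(\xi)u^{1-p'}(\xi)$ on $\Delta_\xi$; given $g$, take
$f(\xi)=u^{-1}(\xi)\int_{\Delta_\xi}g$ for $u(\xi)>0$. Neither map increases the
norm. The vertices outside the chains do not contribute: for them either
$\mu(\cA_\xi)=0$, or $\mu(\cA_\xi)=\infty$ and $u(\xi)=0$ by boundedness. Thus
$e_n(S)=e_n(W)$ and $d_n(S)=d_n(W)$. Note also that
\begin{align}
\label{half}
\theta_P=\Lambda_P\ \text{ on }\ \cA_{\max P},\qquad
\mu(\cA_{\max P})\ge\tfrac12\mu(E_{P,I_P}).
\end{align}
In particular, $\sigma_{P,I}\le2^{1/q}\|S\|$.

{\bf Step 1: the system is nested and regular.} Write $\cA_P=\cA_{\min P}$. The
function $\theta_P$ vanishes outside $\cA_P$. If $P'\ne P$ and
$\cA_{P'}\subset\cA_P$, then $\theta_P$ is constant on $\cA_{P'}$. So for any
$B\subset I_P$ the set $\theta_P^{-1}(B)$ either contains $\cA_{P'}$ or is
disjoint from it. It follows that $\cS_{u,w}$ is nested, and that the sets
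$E^*_{P,I}=\theta_P^{-1}(3I\cap I_P)$ form three nested families.

Consider the sets $\theta_P^{-1}(B)$, $B\subset I_P$, that contain a given
vertex and have measure in $(2^{k-1},2^k]$. They come from at most two chains.
Otherwise there are three distinct chains with
$\cA_{P_3}\subset\cA_{P_2}\subset\cA_{P_1}$. Both $\cA_{P_2}$ and $\cA_{P_3}$
contain the third set and lie in the first one. Their measures then belong to
$(2^{k-1},2^k]$, which forces $P_2=P_3$. Within one chain, the dyadic sizes of
$\sigma_{P,I}$ and $\mu(E_{P,I})$ leave $O(1)$ values for $|I|$. Hence
$\cS_{u,w}$ is regular. So is the system of pairs $(E^*_{P,I},\sigma_{P,I})$
for which $\mu(E^*_{P,I})\le D\mu(E_{P,I})$.

{\bf Step 2: upper estimates.} Let $I_-$, $I_+$ be the left and right halves of
$I$. Integrating the Haar expansion of $g$ on $I_P$, we get
$$
\int_0^tg=\frac t{\Lambda_P}\int_{I_P}g+
\sum_I|I|^{1/p'}a_{P,I}\,\frac{{\rm dist}(t,\R\setminus I)}{|I|},
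$$
where $a_{P,I}=|I|^{-1/p'}\bigl(\int_{I_-}g-\int_{I_+}g\bigr)$. These
coefficients satisfy (\ref{coef}) with $F_{P,I}=I$; for $p\ge2$ the inequality
$\sum|a_{P,I}|^p\le\|g\|_p^p$ follows by interpolation between $L_2$ and
$L_\infty$. The coefficients $\Lambda_P^{-1/p'}\int_{I_P}g$ of the linear terms
also satisfy (\ref{coef}). Substituting $t=\theta_P$, we see that $W$ lies in
a sum of two atomic classes over $\cS_{u,w}$. By Proposition \ref{main},
$e_n(S)\preceq\cE_n$ and $d_n(S)\preceq\cD_n$.

{\bf Step 3: lower estimates.} For each $P$, apply Lemma \ref{dbl} with $d=1$,
$s=1/p'$ to the measure $\mu\circ\theta_P^{-1}$ on $I_P$. It shows that
$\cS_{u,w}$ is subordinate to the subsystem $\cS'$ of doubling intervals, with
$\hat E=E^*$. Remove from $\cS'$ the intervals $(0,2^{-l}\Lambda_P]$, $l\ge1$,
and denote the result by $\cS''$. If we send such an interval to $I_P$, the
expression in the square brackets in (\ref{sub}) is at most $2^{-l/p'}$. So
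$\cS'$ is subordinate to $\cS''$.

For $I=I_P$ put $\psi_I(t)=t/\Lambda_P$. For the other intervals of $\cS''$ let
$\psi_I$ be the trapezoidal function equal to $1$ on $I$ and to $0$ outside
$3I$. In both cases $\psi_I(0)=0$, and $|\psi_I'|\le|I|^{-1}\chi_{3I}$ on $I_P$.
Put
$$
\varphi_{P,I}=\mu(E_{P,I})^{-1/q}\,\psi_I\circ\theta_P,\qquad
F_{P,I}=3I\cap I_P.
$$
The family $\{F_{P,I}\}$ is thin. Taking
$g=\sum_Ix_{P,I}|I|^{1/p'}\psi_I'$ on $I_P$ in the definition of $W$, we obtain
(\ref{syn}). The other hypotheses of the second assertion of Proposition
\ref{main} hold for $\cS''$ by Step 1 and (\ref{half}). Together with Lemma
\ref{dom}, this gives $\cE_n(\cS_{u,w})\preceq e_n(S)$ and
$\cD_n(\cS_{u,w})\preceq d_n(S)$. \hfill$\square$

\section{Proof of Theorem \ref{sob}}

For a dyadic cube $Q=x_Q+\ell(Q)[0,1)^d$ with $\ell(Q)\le1$ and a function
$\psi$, write $\psi_Q(x)=\psi((x-x_Q)/\ell(Q))$. We use the wavelet and atomic
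decompositions of $H^r_p=F^r_{p,2}$ in the following form.

\begin{trma}
\label{wav}
{\rm (see \cite[Chapter 1]{tr3}).} Let $r>0$, $1<p<\infty$.
\begin{enumerate}
\item There is a finite set of bounded compactly supported functions $\Psi$
such that every Schwartz function has a uniformly convergent expansion
$f=\sum_\Psi\sum_Q\ell(Q)^{r-d/p}a_{\Psi,Q}\Psi_Q$, and the function
$$
g=\Bigl(\sum_{\Psi,Q}a_{\Psi,Q}^2|Q|^{-2/p}\chi_Q\Bigr)^{1/2}
$$
satisfies $\|g\|_p\lesssim\|f\|_{H^r_p}$.
\item If $\psi\in C_0^\infty(\R^d)$, then for finite sums
$$
\Bigl\|\sum_Qx_Q\ell(Q)^{r-d/p}\psi_Q\Bigr\|_{H^r_p}\lesssim
\Bigl\|\sum_Q|x_Q||Q|^{-1/p}\chi_Q\Bigr\|_p.
$$
\end{enumerate}
\end{trma}

The system $\cS_\mu$ is nested. Since $r\ne d/p$, the dyadic sizes of
$\sigma_Q$ and $\mu(Q)$ leave $O(1)$ values for $\ell(Q)$. Hence $\cS_\mu$ is
regular, and so is the system of pairs $(3Q,\sigma_Q)$ with doubling $Q$.

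The coefficients in Theorem \ref{wav} satisfy
$|a_{\Psi,Q}|\le|Q|^{-1/p'}\int_Qg$, and $\sum|a_{\Psi,Q}|^p\le\|g\|_p^p$ if
$p\ge2$. Write $\Psi_Q=\sum_k\Psi_Q\chi_{Q+\ell(Q)k}$, where $k$ runs over a
fixed finite subset of $\Z^d$. For fixed $\Psi$ and $k$ the resulting series
belongs to a constant multiple of an atomic class over $\cS_\mu$, with the sets
$E=Q+\ell(Q)k$, $F=Q$ and the Lebesgue measure as $\nu$. The first assertion of
Proposition \ref{main} gives the upper estimates.

By Lemma \ref{dbl} with $s=r-d/p$, the system $\cS_\mu$ is subordinate to its
subsystem of doubling cubes, with $\hat E=3Q$. Take $\psi\in C_0^\infty$ such
that $\chi_Q\le\psi_Q\le\chi_{3Q}$. For doubling cubes put
$\varphi_Q=\mu(Q)^{-1/q}\psi_Q$, $E_Q^*=3Q$, $F_Q=Q$. Then (\ref{syn}) follows
from the second assertion of Theorem \ref{wav}. The second assertion of
Proposition \ref{main} and Lemma \ref{dom} give the lower estimates.
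\hfill$\square$

\section{Proofs of the corollaries}
\label{s_cor}

\begin{proof}[\bf Proof of Corollary \ref{c1}]
First let $a_n\approx b_n$ and $b_n\le Cb_{2n}$. Choose $\beta$ with
$2^{\beta-1}\ge C$. Then $k^\beta b_k\lesssim(k/m)m^\beta b_m$ for $k\le m$, so
$a_n\lesssim b_n$. For $m=Ln$ we get
$$
m^\beta b_m\lesssim\max_{k\le m}k^\beta a_k
\lesssim L^{-1}m^\beta b_m+m^\beta a_n.
$$
If $L$ is a large constant, this gives $a_n\gtrsim b_{Ln}\gtrsim b_n$.

Let $\sigma_n^*\lesssim\sigma_{2n}^*$. Replacing $k$ by $2k$ in (\ref{En}), we
get $\cE_n\lesssim\cE_{2n}$. For $q>2$, Lemma \ref{exc} with $J=J_{2n}$ and
$m=n$ gives $\cD_n\lesssim\cD_{2n}$. The first assertion follows.

Let $r<d/p$. The sum of $\sigma_{Q'}^q$ over the children $Q'$ of $Q$ equals
$b\sigma_Q^q$, where $b=2^{(d/p-r)q}>1$. Suppose that the set
$A=\{Q:\sigma_Q>\ve\}$ has a finite cardinality $N(\ve)$. Let $A'$ consist of
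those children of its cubes that are not in $A$. Then
$$
\sum_{Q\in A'}\sigma_Q^q\ge(b-1)\sum_{Q\in A}\sigma_Q^q\ge(b-1)N(\ve)\ve^q.
$$
The left-hand side has at most $2^dN(\ve)$ terms, none exceeding $\ve^q$. Hence
$N(c\ve)\ge(1+c)N(\ve)$ with $c=c(p,q,r,d)\in(0,1)$. This is also true if
$N(\ve)=\infty$. Iterating, we get $\sigma_n^*\lesssim\sigma_{2n}^*$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c2}]
We consider only those $j$ for which $m_j>0$. Passing to the $j$th child
multiplies $\sigma_Q$ by $\rho_j$. For $s<1$, the maximal cubes with
$\sigma_Q\le s$ satisfy $\sigma_Q\asymp s$ and $\sum\sigma_Q^\varkappa=1$, so
their number is $\asymp s^{-\varkappa}$. Hence
$\sigma_n^*\asymp n^{-1/\varkappa}$, and Corollary \ref{c1} applies. This gives
the order of $e_n$.

Let $q>2$, $\varkappa=\gamma q/2$. Since $r\ne d/p$, we have $\varkappa\ne q$,
so $\gamma>2$. Put $Y_Q=\sigma_Q^\gamma\mu(Q)^{-2/q}$. Passing to the $j$th
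child multiplies $Y_Q$ by $y_j=2^{\gamma(d/p-r)}m_j^{(\gamma-2)/q}$, and
$\sum m_jy_j^{q/2}=1$. Let $\ve/\sigma_n^*$ be small and
$T=\log(\sigma_n^*/\ve)$.

If the $m_j$ are equal, then $Y_Q=1$ and $G(\ve,J_n)\asymp\ve^{-\gamma}T$.
Otherwise $b:=\sum m_jy_j<1$ by the strict Jensen inequality. Among the cubes
$Q'$ lying $t$ generations below $Q$, those with $Y_{Q'}\ge Y_Q/2$ then have
total measure at most $2b^t\mu(Q)$. For $\tau_Q=\sigma_Q^\varkappa$ and
$s=q/2$ this gives (\ref{tail}) with $Cb^t$ in place of $2^{1-t}$. The rest of
the proof of (\ref{d1}) is unchanged, and the reverse inequality is trivial.
Thus
$$
G(\ve,J_n)\asymp\ve^{-\gamma}
\Bigl(\sum_{\ve<\sigma_Q\le\sigma_n^*}\sigma_Q^\varkappa\Bigr)^{2/q}
\asymp\ve^{-\gamma}T^{2/q}.
$$
Since $1/\varkappa<1/\gamma$, we have $T\asymp\log n$ for the values of $\ve$
named in the corollary. In both cases the order of $\cD_n$ follows.

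Finally, let $2<p<q$ and $d\ge2$. The equality $\varkappa=\gamma q/2$ means
that $\sum m_j^{\gamma/2}=2^{-(d/p-r)\gamma q/2}$. For three fractions equal to
$1/3$ it holds with $r=d/p-q^{-1}(1-2/\gamma)\log_23>0$. By continuity, the
fractions $t,t,\frac12-t,\frac12-t$ give the same value of
$\sum m_j^{\gamma/2}$ for some $t\in(0,\frac14)$.
\end{proof}

\end{document}
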